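\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\zh}{\mathbb Z[1/2]}
\newcommand{\ch}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\note}{\smallskip\noindent{\bf Note. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The homological Birch bound]{Diagrams of Eilenberg--MacLane spaces and the homological Birch bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological Birch conjecture predicts that every map from a simplex with $r(d+1)$ vertices to $\R^d$ identifies points from $r$ pairwise disjoint faces. The known cases are proved in homology modulo a prime which is tied to $r$. We show that there is no such theorem for general coefficients, already when $r=2$. Over $\Q$, and modulo every large prime, there are chain maps from a simplex with $(2+\delta)d$ vertices to $\R^d$ under which disjoint faces have disjoint images. Over $\Q$ this is impossible with $3(d+1)$ vertices. For chain maps to contractible $d$-dimensional complexes, the bound $2(d+1)$ holds for all $d$ if and only if the characteristic is $2$.

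The construction maps the simplex to a product of partition lattices. On the pairs of points which remain unseparated, disjointness of faces can be approximated by an involution. Obstruction theory in diagrams of Eilenberg--MacLane spaces then separates these pairs in a bounded number of additional dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let a simplex with $n$ vertices be mapped to a space of dimension $d$. One would like to know how large $n$ must be before some $r$ pairwise disjoint faces are forced to have a common image point. The $r$-tuples of disjoint faces form the deleted join of the simplex, and the obstructions live on its quotient by the symmetric group. The $\zp$-homology of this quotient was studied by Babson and Kozlov, \cite{BK}.

For the target $\R^d$ the answer depends on the arithmetic of $r$. Tverberg's number $(r-1)(d+1)+1$ suffices when $r$ is a prime power, \cite{BSS,Oz}, but not in general, \cite{MW,BFZ}. The bound which is expected to hold regardless of arithmetic is $n=r(d+1)$, and we call it the {\bf Birch bound}. It was conjectured by Blagojevi\'c, Frick and Ziegler, \cite[Conjecture 5.5]{BFZ}. It holds when $r$ or $r+1$ is a prime power and when $2r+1$ is a prime, see \cite{FS}. Frick and Sober\'on, \cite{FS}, proposed to obtain all cases at once from actions of $\zp$ with $p$ large, but their proof has a gap. Karasev, \cite{Ka}, showed that for prime powers $r(d+1)$ is the exact answer if all $d$-dimensional targets are admitted. The counterexamples in \cite{AKS,BFZ,Ka} all stay below the Birch bound.

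Arguments of this kind use only the chain map induced by the given map, a point of view developed in \cite{GPPTW}. It is therefore natural to ask whether the Birch bound holds for chain maps over an arbitrary field. We prove that it does not. Take $r=2$, and let $\rho_F(d)$ be the largest number of vertices for which a nontrivial chain map to $\R^d$, with coefficients in the field $F$, can keep disjoint faces apart. The Birch bound says that $\rho_F(d)<2(d+1)$. This is true in the characteristics $2$, $3$ and $5$, which are $r$, $r+1$ and $2r+1$. In contrast, there is $\delta>0$ such that
$$(2+\delta)d\leq\rho_\Q(d)<3(d+1)$$
for all large $d$, and the lower bound holds in all but finitely many characteristics. For contractible $d$-dimensional targets we obtain a complete answer: the Birch bound holds in characteristic $2$ and fails, by an amount linear in $d$, in every other one.

We do not settle the conjecture for continuous maps, and our construction does not extend to $r\geq3$. What follows for the conjecture is that it cannot be proved for all $r$ by an argument which applies to chain maps over $\Q$, or over $\zp$ for arbitrarily large $p$.

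The method rests on the fact that, once $2$ is inverted, antipodal points of a sphere of any dimension can be separated in $\R^3$. Disjointness of faces is far from being an involution. However, for two disjoint spanning trees of a fan graph it can be approximated by one, in two steps. The first step separates the pairs of trees which share the rim of the fan very unevenly. In each of the remaining pairs, either tree determines approximately the position of the one unused edge, and this makes the second step possible. Every fan gains one vertex, while the cost of the two steps does not depend on the number of fans.

The paper is arranged as follows.

{\bf Section 2.} We define the chain maps in question and obtain them from multivalued maps.

{\bf Section 3.} Two separation results are proved by obstruction theory.

{\bf Section 4.} This is the combinatorial part. We analyze disjoint subgraphs of a fan which have the same connected components.

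{\bf Section 5.} We combine these results and prove the Main Theorem.

{\bf Section 6.} Deleted joins give the upper bounds, and with them the dependence on the characteristic.

\section{The general framework}

Throughout the paper $\Lambda$ is a commutative ring with $1\neq0$, simplicial complexes are finite, $\Delta^{n-1}$ is the simplex with $n$ vertices, and $\|\cdot\|$ is the maximum norm. The {\bf support} $|c|$ of a chain $c$ is the union of the closed cells which occur in it. For $\Lambda=\Z_2$ the following notion is the simplicial form of the one in \cite{GPPTW}.

\begin{df}
A {\bf $\Lambda$-almost embedding} of $\Delta^{n-1}$ in a simplicial complex $Y$ is an augmentation preserving chain map
$$\varphi:C_*(\Delta^{n-1};\Lambda)\longrightarrow C_*(Y;\Lambda),$$
such that $|\varphi(\sigma)|\cap|\varphi(\tau)|=\emptyset$ for all disjoint faces $\sigma,\tau$.

We denote by $\rho_\Lambda(d)$, resp.\ $\kappa_\Lambda(d)$, the supremum of those $n$ for which such a map exists with $Y$ linearly embedded in $\R^d$, resp.\ with $Y$ contractible and $\dim Y\leq d$.
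\end{df}

We may subdivide $Y$ freely. We may also apply to the coefficients any additive map $\Lambda\to\Lambda'$ which sends $1$ to $1$, since this does not enlarge supports. In particular, for a field $F$ the numbers $\rho_F(d)$ and $\kappa_F(d)$ depend only on the characteristic.

The next lemma is the chain version of the join construction in \cite{BFZ}.

\begin{lm}\label{join}
For $j\geq1$ we have $\rho_\Lambda(j(d+1)-1)\geq j\rho_\Lambda(d)$, and the same holds for $\kappa_\Lambda$.
\end{lm}

\pr Up to a shift of degrees, the augmented chain complex of a join is the tensor product of the augmented chain complexes of the factors. Thus an almost embedding $\varphi$ induces a chain map $\varphi^{*j}$ from $(\Delta^{n-1})^{*j}=\Delta^{jn-1}$ to $Y^{*j}$. The images of disjoint faces have no vertex in common. The complex $Y^{*j}$ lies in $\R^{j(d+1)-1}$ in the first case. In the second case it is contractible and has dimension at most $j(d+1)-1$.
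\qed

\begin{df}
Let $X$ be a compact metric space. An {\bf $m$-correspondence} on $X$ over $\Lambda$ is a compact set $\Gamma\subset X\times\R^m$ for which there is a class
$$u\in H^m(X\times\R^m,(X\times\R^m)\sm\Gamma;\Lambda)$$
whose restriction to each $\{x\}\times\R^m$ gives $1\in H^m_c(\R^m;\Lambda)=\Lambda$. We write $\Gamma(x)=\{z\,|\,(x,z)\in\Gamma\}$, and say that $\Gamma$ {\bf separates} $x$ and $x'$ if $\Gamma(x)\cap\Gamma(x')=\emptyset$.
\end{df}

The graph of a continuous map to $\R^m$ is a correspondence. Correspondences can be pulled back along continuous maps. The cup product shows that $x\mapsto\Gamma_1(x)\times\Gamma_2(x)$ is an $(m_1+m_2)$-correspondence when $\Gamma_i$ is an $m_i$-correspondence. Observe also that the pairs $(x,x')$ which are not separated by $\Gamma$ form a compact set.

\begin{lm}\label{conv}
Let $\pi:\Delta^{n-1}\to Y$ be a continuous map to a simplicial complex, and let $\Gamma$ be an $m$-correspondence on $\Delta^{n-1}$ over $\Lambda$. Assume that $\Gamma$ separates $x$ and $x'$ whenever they lie in disjoint faces and $\pi(x)=\pi(x')$. Then $\Delta^{n-1}$ has a $\Lambda$-almost embedding in a triangulation of the product of $Y$ with an $m$-dimensional cube.
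\end{lm}

\pr For a face $\sigma$ put $Z(\sigma)=\{(\pi(x),z)\,|\,x\in\sigma,\ z\in\Gamma(x)\}$. These sets are compact, and they are disjoint for disjoint faces. Choose $\eps>0$ such that in the latter case their distance, in the maximum metric on the product, exceeds $2\eps$.

Subdivide $Y$, and take a subdivision $\Delta'$ of the simplex and a simplicial approximation $\pi'$ of $\pi$, so that $\pi'(x')$ is within $\eps$ of $\pi(x)$ whenever $x,x'$ lie in one simplex of $\Delta'$. Divide $\R^m$ into a grid of cubes of diameter less than $\eps/2$. The closed cells of $\Delta'\times\R^m$ which miss $\Gamma$ form a subcomplex. We represent $u$ by a cellular cocycle $c$ which vanishes on it.

For a simplex $s$ of $\Delta'$, the function $e\mapsto c(s\times e)$ is a finitely supported cochain on the grid, of degree $m-\dim s$. We view it as a chain $\gamma(s)$ of dimension $\dim s$ in the dual grid. The cocycle condition reads $\partial\gamma(s)=\pm\gamma(\partial s)$, with a sign depending only on $\dim s$. After a change of signs in positive degrees, $\gamma$ is therefore a chain map. It preserves the augmentation by the condition on $u$. Every point of $|\gamma(s)|$ is within $\eps$ of $\Gamma(x)$ for some $x\in s$.

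Let $\varphi$ be the composition of the subdivision map, the Alexander--Whitney diagonal of $\Delta'$, and $\pi'_*\otimes\gamma$. Then $|\varphi(\sigma)|$ lies within $\eps$ of $Z(\sigma)$, so disjoint faces have disjoint images. It remains to enclose all supports in the product of $Y$ with a large cube and to triangulate.
\qed

\section{Diagrams of Eilenberg--MacLane spaces and the antipodal action}

In this section $\Lambda$ is $\zh$ or $\Q$. Let $K$ be a countable CW model of $K(\Lambda,3)$ whose $2$-skeleton is the base point $*$. We write $S^3=\R^3\cup\{\infty\}$, and denote by $\Omega^3_1K$ the space of based maps $S^3\to K$ which represent $1\in\pi_3K=\Lambda$. This space is weakly contractible.

\begin{lm}\label{psi}
Every continuous map $x\mapsto\psi_x$ from $X$ to $\Omega^3_1K$ gives a $3$-correspondence on $X$ with the following property. It separates $x$ and $x'$, provided that for each $z\in S^3$ at least one of $\psi_x(z)$, $\psi_{x'}(z)$ equals~$*$.
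\end{lm}

\pr Let $O$ be a contractible open neighborhood of $*$ in $K$. The set $\Gamma=\{(x,z)\,|\,\psi_x(z)\notin O\}$ is compact and lies in $X\times\R^3$. For $u$ we take the pullback of the fundamental class in $H^3(K,O;\Lambda)$.
\qed

\smallskip
Thus $\Omega^3(K\vee K)$ plays the role of a space of pairs of disjoint $0$-cycles, as in Segal's description of pairs of coprime polynomials, \cite{Se}. The equivariant obstructions for it vanish because the order of the group is invertible; compare \cite{Oz}.

\begin{prop}\label{anti}
Let $N\geq1$ and $0<\eta<1$. There exist $\theta>0$ and a $3$-correspondence over $\zh$ on $[-1,1]^N$ which separates $v$ and $v'$ whenever $\|v\|\geq\eta$ and $\|v+v'\|\leq\theta$.
\end{prop}

\pr Take $\Lambda=\zh$. For a simply connected space, the homotopy groups are $\zh$-modules if and only if the reduced integral homology groups are, see \cite{HMR}. Applying this first to $K$ and then to $K\vee K$, we see that the homotopy groups of $K\vee K$ are $\zh$-modules.

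Let $\Omega$ be the component of $\Omega^3(K\vee K)$ given by $(1,1)\in\pi_3(K\vee K)=\Lambda^2$. It is a simple space, and $\Z_2$ acts on it by interchanging the two summands. The obstructions to an equivariant map $S^\infty\to\Omega$ lie in the groups $H^{j+1}(\Z_2;\pi_j\Omega)$, $j\geq1$. These groups are zero, so such a map exists.

Let $A=\{v\,|\,\eta\leq\|v\|\leq1\}$. Composing with the radial projection $A\to S^{N-1}\subset S^\infty$ we get an equivariant map $A\to\Omega$. If we regard $K\vee K$ as a subspace of $K\times K$, this map has the form $v\mapsto(\psi_v,\psi_{-v})$ with $\psi_v\in\Omega^3_1K$. For each $z$, one of $\psi_v(z)$ and $\psi_{-v}(z)$ equals $*$. Since $\Omega^3_1K$ is weakly contractible, $\psi$ extends to the whole cube. Lemma \ref{psi} gives a correspondence which separates $v$ from $-v$ for all $v\in A$. The number $\theta$ exists by compactness.
\qed

\smallskip
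To pass from polyhedra to Euclidean spaces we need more general unions of products of copies of $K$. For the rest of the section $\Lambda=\Q$. Fix a based map $\mu:K\to K$ which induces multiplication by $2$ on $\pi_3$. We use it in the way which is customary for spaces with positive weights, cf.\ \cite{BMSS}.

\begin{lm}\label{weights}
Let $\mathcal I$ be an abstract simplicial complex with vertex set $S$. Let $Z\subseteq K^S$ consist of the points whose coordinates different from $*$ form a face of $\mathcal I$, and let $\mu$ act on $Z$ coordinatewise. Then $\pi_3Z=\Q^S$. For $i\geq4$, the group $\pi_iZ$ is a finite dimensional $\Q$-vector space on which $\mu$ does not have the eigenvalue $2$.
\end{lm}

\pr The space $K$ is a rational $3$-sphere. Filter $Z$ by the number $w$ of coordinates different from $*$. The quotients are wedges of $w$-fold smash powers of $K$. Hence $\tilde H_*(Z;\Z)$ is a finite dimensional $\Q$-vector space concentrated in the degrees $3w$, $w\geq1$, and $\mu$ acts on $H_{3w}$ as $2^w$. As $Z$ is $2$-connected, we get $\pi_3Z=\Q^S$, and all $\pi_iZ$ are finite dimensional $\Q$-vector spaces.

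By the Milnor--Moore theorem, \cite{MM}, the Hurewicz map embeds $\pi_iZ$ in $H_{i-1}(\Omega Z;\Q)$. By the Eilenberg--Moore spectral sequence, \cite{EM}, the latter has a natural filtration whose factors are subquotients of sums of the spaces
$$H_{3w_1}(Z)\otimes\dots\otimes H_{3w_m}(Z),\qquad w_a\geq1,\quad\sum_a(3w_a-1)=i-1.$$
The map $\mu$ acts on such a space as $2^{w_1+\dots+w_m}$, and this equals $2$ only if $i=3$.
\qed

\begin{prop}\label{eucl}
Let $Y$ be a compact polyhedron of dimension at most $k$, and let $\eps>0$. There is a $(k+3)$-correspondence over $\Q$ on $Y$ which separates any two points at distance at least $\eps$.
\end{prop}

\pr Triangulate $Y$ and send its vertices to points in general position in $\R^k$. This gives a map $q:Y\to\R^k$ which is linear and injective on each simplex. After subdividing, we may assume that $q$ is a simplicial map onto a complex $B$, and that all simplices of $Y$ have diameter less than $\eps/2$.

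For a simplex $b$ of $B$, let $S_b$ be the set of simplices of $Y$ which are mapped onto $b$. Call a subset of $S_b$ a face if it is empty or its members have a common vertex. Let $Z_b\subseteq K^{S_b}$ be the resulting space from Lemma \ref{weights}. For $b'\subset b$, passing to the face over $b'$ gives a map $S_b\to S_{b'}$. The induced map $K^{S_{b'}}\to K^{S_b}$ takes $Z_{b'}$ into $Z_b$. We have obtained a diagram of spaces over the face poset of $B$.

A map from $Y$ to $K$ determines a map $b\to K^{S_b}$ for every $b$. Let $\ch_j$ be the space of those maps from the $j$-skeleton of $Y$ to $K$ for which all the maps $b\to K^{S_b}$, $\dim b\leq j$, have values in $Z_b$. It is based at the constant map, and $\mu$ acts on it by composition. The restriction $\ch_j\to\ch_{j-1}$ is a pullback of the fibration
$$\prod_{\dim b=j}\mathrm{Map}(b,Z_b)\longrightarrow\prod_{\dim b=j}\mathrm{Map}(\partial b,Z_b).$$
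Its fiber over the base point is $\prod\Omega^jZ_b$. So there is an exact sequence, compatible with $\mu$,
\begin{equation}\label{exact}
\pi_3\ch_j\longrightarrow\pi_3\ch_{j-1}\stackrel{\partial}{\longrightarrow}\prod_{\dim b=j}\pi_{j+2}Z_b.
\end{equation}

Say that $\alpha\in\pi_3\ch_j$ has {\bf degree} $D$ if its evaluation at every vertex of $Y$ is $D\in\pi_3K$. We show by induction that each $\pi_3\ch_j$ has an element of nonzero degree. By Lemma \ref{weights} there is an element of degree $1$ in $\pi_3\ch_0$. It lifts to $\ch_1$, because both endpoints of an edge $b$ give the class $(1,\dots,1)\in\pi_3Z_b$.

Let $j\geq2$, and let $\alpha\in\pi_3\ch_{j-1}$ have degree $D\neq0$. By Lemma \ref{weights} there is an integer polynomial $\chi$ with $\chi(2)\neq0$, such that $\chi(\mu)$ annihilates the last group in \eqref{exact}. Then $\chi(\mu)\alpha$ lifts to $\pi_3\ch_j$, and its degree is $\chi(2)D\neq0$.

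Take an element of degree $D\neq0$ in $\pi_3\ch_k$ and compose it with a based self-map of $K$ of degree $1/D$. We obtain a map $\psi:Y\to\Omega^3_1K$. Suppose that $q(y)=q(y')$, and that for some $z$ both $\psi_y(z)$ and $\psi_{y'}(z)$ differ from $*$. Then $y$ and $y'$ lie in simplices with a common vertex, so their distance is less than $\eps$. Hence the product of the graph of $q$ with the correspondence from Lemma \ref{psi} has the required property.
\qed

\section{How to divide a fan between two subgraphs}

\begin{df}
For $\ell\geq2$, the {\bf fan} is the graph with vertices $h,u_1,\dots,u_\ell$ and the following set $E$ of $2\ell+1$ edges:
\begin{itemize}
\item the {\bf spokes} $s_j$, joining $u_j$ to $h$, for $1\leq j\leq\ell$;
\item the {\bf rim edges} $e_j$, joining $u_j$ to $u_{j+1}$, for $0\leq j\leq\ell$, where $u_0=u_{\ell+1}=h$.
\end{itemize}
A subset $A\subseteq E$ is viewed as a graph on all $\ell+1$ vertices. Two subsets are {\bf twins} if they are disjoint and have the same connected components.
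\end{df}

For $x\in[0,1]^E$ and $0\leq t\leq1$, put $A_t(x)=\{e\in E\,|\,x_e>t\}$. Thus $A_0(x)$ is the support of $x$. A vector valued function $f$ on the subsets of $E$ has the Lov\'asz extension, \cite{Lo},
$$\hat f(x)=\int_0^1f(A_t(x))\,dt,$$
which is continuous on $[0,1]^E$.

Let $c(A)$ be the vector, indexed by the pairs of distinct vertices, which has the entry $1$ if the pair lies in one component of $A$, and $0$ otherwise. The map $\hat c$ is the familiar passage from edge weights to an ultrametric, cf.\ \cite{AK}.

\begin{lm}\label{dim}
The image of $\hat c$ lies in a contractible compact polyhedron $P$ of dimension at most $\ell$. If $x$ and $x'$ have disjoint supports and $\hat c(x)=\hat c(x')$, then $A_t(x)$ and $A_t(x')$ are twins for every $t$.
\end{lm}

\pr Each partition of the $\ell+1$ vertices gives a $0/1$-vector as above. Let $P$ be the union of the convex hulls of these vectors over all chains in the partition lattice. A chain has at most $\ell+1$ elements, so $\dim P\leq\ell$. The set $P$ is star-shaped with respect to $0$, and it clearly contains $\hat c(x)$.

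Two vertices lie in one component of $A_t(x)$ if and only if the corresponding coordinate of $\hat c(x)$ exceeds $t$. This proves the second statement.
\qed

\smallskip
We orient the edges of a spanning tree towards $h$. We say that a rim edge $e_j$ of the tree {\bf points left} if it is oriented from $u_{j+1}$ to $u_j$, and that it {\bf points right} otherwise.

\begin{lm}\label{twins} $\,$

(a) Let $A$ and $A'$ be nonempty twins which are not connected. Then the component of $h$ contains $u_1$ or $u_\ell$, and every edge of the fan between two vertices of this component belongs to $A\cup A'$.

(b) Let $T$ and $T'$ be disjoint spanning trees, and let the only edge outside $T\cup T'$ be $e_i$ or $s_i$. Then a rim edge $e_j$ of $T$ or $T'$ points left if and only if $j<i$.
\end{lm}

\pr (a) A component with vertex set $W$ contains at least $2(|W|-1)$ edges of $A\cup A'$. If $h\notin W$, then $W$ spans at most $|W|-1$ edges of the fan, so $|W|=1$.

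Now let $W$ be the component of $h$. The set $W\sm\{h\}$ is nonempty and splits into maximal runs of consecutive vertices $u_j$. No run contains both $u_1$ and $u_\ell$. A run of $m$ vertices accounts for $2m$ edges spanned by $W$ if it contains $u_1$ or $u_\ell$, and for $2m-1$ edges otherwise. Hence every run is of the first kind, and all these edges are used.

(b) Each $u_j$ has exactly two outgoing edges in $T\cup T'$, and $h$ has none. If $i>0$, then $e_0$ points left. Let $0<j<i$, and assume that $e_{j-1}$ points left. Then $e_{j-1}$ and $s_j$ are the outgoing edges of $u_j$, so $e_j$ points left. The same induction, starting from $e_\ell$, shows that the rim edges of $T\cup T'$ with index at least $i$ point right.
\qed

\smallskip
Now let $\ell+1=Qw$, where $Q\geq1$ and $w\geq4$ are integers. Divide the sequence $e_0,\dots,e_\ell$ into $Q$ consecutive {\bf windows} of $w$ edges each. Put $\epsilon_j(A)=1$ if $e_j\in A$, and $\epsilon_j(A)=-1$ otherwise. In every connected $A$ fix a spanning tree $T(A)$.

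\begin{df}
We define $f(A)\in[-1,1]^Q$ and $a(A),b(A)\in[0,1]$ as follows.

(1) Let $A$ be connected. The coordinates of $f(A)$ are the averages of $\epsilon_j(A)$ over the $Q$ windows. Furthermore,
$$a(A)=\frac{\max\{j+1\,|\,e_j\in T(A)\text{ points left}\}}{\ell+1},\qquad b(A)=1-a(A),$$
where the maximum of the empty set is $0$.

(2) Let $A$ be disconnected. Then $f(A)=0$. The number $a(A)$, resp.\ $b(A)$, is $1$ if $u_1$, resp.\ $u_\ell$, lies in the component of $h$, and is $0$ otherwise.

In both cases we set $g(A)=(a(A)\epsilon_0(A),\,b(A)\epsilon_\ell(A))\in[-1,1]^2$.
\end{df}

The function $g$ records whether $A$ owns the two end edges of the rim. An end edge receives little weight when $A$ places the unused edge near it.

\begin{prop}\label{fan}
Let $x,x'\in[0,1]^E$ have disjoint supports, and let $\hat c(x)=\hat c(x')$.

(1) We have $\|\hat f(x)+\hat f(x')\|\leq2/w$.

(2) If $\|\hat f(x)\|<1/Q$ and $\|\hat f(x')\|<1/Q$, then
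$$\|\hat g(x)+\hat g(x')\|\leq\frac8Q\qquad\text{and}\qquad\|\hat g(x)\|\geq\frac{\|x\|}2-\frac4Q.$$
\end{prop}

\pr Write $A_t=A_t(x)$ and $A'_t=A_t(x')$. These sets are twins by Lemma \ref{dim}. There is $\tau\in[0,1]$ such that they are connected exactly for $t<\tau$. For such $t$ at most one edge lies outside $A_t\cup A'_t$. For all other rim edges $\epsilon_j(A_t)=-\epsilon_j(A'_t)$, and (1) follows.

For (2) we compare both $g(A_t)$ and $-g(A'_t)$ with
$$v_t=(a(A_t)\epsilon_0(A_0),\,b(A_t)\epsilon_\ell(A_0)).$$
Let $V=\int_0^1v_t\,dt$. For $t<\|x\|$ the twins are nonempty, so $a(A_t)+b(A_t)\geq1$, by definition in the connected case and by Lemma \ref{twins}(a) otherwise. The signs in $v_t$ do not depend on $t$. Hence $\|V\|\geq\|x\|/2$, and it suffices to prove that
\begin{equation}\label{near}
\|\hat g(x)-V\|\leq4/Q,\qquad\|\hat g(x')+V\|\leq4/Q.
\end{equation}

Since the supports are disjoint,
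\begin{equation}\label{sign}
\epsilon_j(A_t)=\epsilon_j(A_0)=-\epsilon_j(A'_t)\quad\text{whenever }e_j\in A_t\cup A'_t.
\end{equation}
Together with Lemma \ref{twins}(a), this gives $g(A_t)=v_t=-g(A'_t)$ for all $t\geq\tau$. Only the values $t<\tau$ contribute to \eqref{near}, and there are two possibilities.

{\bf Case 1.} For some $t<\tau$, one of the trees $T(A_t)$, $T(A'_t)$ has no edge in some window. Say it is $T(A_t)$; the other alternative is treated with $x'$ in place of $x$. We have $|A'_0|\geq\ell$, hence $|A_0|\leq\ell+1$, so $A_0$ has at most one edge outside $T(A_t)$. For every $t'<\tau$, the set $A_{t'}$ therefore has at most one edge in that window, and the corresponding coordinate of $f(A_{t'})$ is at most $-1+2/w\leq-1/2$. Thus $\tau/2\leq\|\hat f(x)\|<1/Q$. Both norms in \eqref{near} are at most $2\tau<4/Q$.

{\bf Case 2.} For all $t<\tau$, both trees have an edge in every window. Fix $t<\tau$, and let $i$ be the index of the edge outside the two trees. Any $2w$ consecutive rim edges contain a window. By Lemma \ref{twins}(b) we get
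$$i+1-2w\leq(\ell+1)\,a(A)\leq i\qquad\text{for }A=A_t\text{ and for }A=A'_t.$$
(If $i<2w$, the first inequality is trivial.) In particular,
$$|a(A_t)-a(A'_t)|=|b(A_t)-b(A'_t)|\leq2/Q.$$
If $e_0\notin A_t\cup A'_t$, then $i=0$ and $a(A_t)=a(A'_t)=0$. If $e_\ell\notin A_t\cup A'_t$, then $i=\ell$ and $b(A_t),b(A'_t)\leq2/Q$. If an end edge does belong to $A_t\cup A'_t$, we use \eqref{sign} in its coordinate. In all cases $\|g(A_t)-v_t\|\leq4/Q$ and $\|g(A'_t)+v_t\|\leq4/Q$. Integration gives \eqref{near}.
\qed

\section{An application: simplices beyond the Birch bound}

We now take $M$ copies of the fan. Their edges will be the vertices of the simplex.

\begin{prop}\label{gain}
For every $M\geq1$ there is $\ell$ such that
$$\kappa_{\zh}(M\ell+6)\geq M(2\ell+1)\qquad\text{and}\qquad\rho_\Q(M\ell+9)\geq M(2\ell+1).$$
\end{prop}

\pr The parameters have to be chosen in the following order.
\begin{enumerate}
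\item Apply Proposition \ref{anti} with $N=2M$ and $\eta=1/4$. Call the results $\theta_1$ and $\Gamma_1$.
\item Choose an integer $Q\geq16$ with $8/Q\leq\theta_1$.
\item Apply Proposition \ref{anti} with $N=QM$ and $\eta=1/Q$. Call the results $\theta_2$ and $\Gamma_2$.
\item Choose an integer $w\geq4$ with $2/w\leq\theta_2$, and put $\ell=Qw-1$.
\end{enumerate}

Let $n=M(2\ell+1)$. Radial projection identifies $\Delta^{n-1}$ with
$$X=\{x=(x^1,\dots,x^M)\in([0,1]^E)^M\,|\,\|x\|=1\}.$$
Two points lie in disjoint faces if and only if their supports are disjoint. Applying $\hat c$, $\hat g$ and $\hat f$ to each $x^i$, we get continuous maps
$$\pi:X\to P^M,\qquad G:X\to[-1,1]^{2M},\qquad H:X\to[-1,1]^{QM}.$$
Define a $6$-correspondence on $X$ by $\Gamma(x)=\Gamma_1(G(x))\times\Gamma_2(H(x))$.

Let $x$ and $x'$ have disjoint supports, and let $\pi(x)=\pi(x')$. We claim that $\Gamma$ separates them. By Proposition \ref{fan}(1), $\|H(x)+H(x')\|\leq\theta_2$. If one of $H(x)$, $H(x')$ has norm at least $1/Q$, then these two vectors are separated by $\Gamma_2$. Otherwise Proposition \ref{fan}(2) applies to each of the $M$ fans and gives $\|G(x)+G(x')\|\leq\theta_1$. Some $x^i$ has norm $1$, so it also gives $\|G(x)\|\geq1/2-4/Q\geq1/4$. Hence $G(x)$ and $G(x')$ are separated by $\Gamma_1$, and the claim is proved.

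The polyhedron $P^M$ is contractible, of dimension at most $M\ell$. The first inequality now follows from Lemma \ref{conv}.

For the second one, consider the pairs $(x,x')$ with disjoint supports which are not separated by $\Gamma$. They form a compact set on which $\pi(x)\neq\pi(x')$. So there is $\eps>0$ such that $\pi(x)$ and $\pi(x')$ are at distance at least $\eps$ for all these pairs. Let $\Gamma_3$ be the $(M\ell+3)$-correspondence on $P^M$ given by Proposition \ref{eucl}. Then $x\mapsto\Gamma(x)\times\Gamma_3(\pi(x))$ is an $(M\ell+9)$-correspondence over $\Q$ which separates all pairs with disjoint supports. Apply Lemma \ref{conv} with $Y$ a point.
\qed

\smallskip
The excess of the number of vertices over twice the dimension is $M-12$ in the first inequality and $M-18$ in the second. Taking joins makes it linear in the dimension.

\begin{mthm}\label{main}
There exist $\delta>0$, $d_1$ and $p_1$, such that the following holds for all $d\geq d_1$.

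(a) If $F$ is a field of characteristic different from $2$, then $\kappa_F(d)\geq(2+\delta)d$.

(b) If $F$ has characteristic $0$, or characteristic greater than $p_1$, then $\rho_F(d)\geq(2+\delta)d$.
\end{mthm}

\pr Apply Proposition \ref{gain} with $M=21$, and put $k=21\ell+10$. The simplex then has $2k+1$ vertices, and both targets have dimension at most $k-1$.

The first almost embedding has coefficients in $\zh$, so it gives one over every field in (a). The second has finitely many rational coefficients. Let $p_1$ be the largest of their denominators; then it gives an almost embedding over every field in (b). By Lemma \ref{join}, the number in question is in both cases at least
$$\Big\lfloor\frac{d+1}k\Big\rfloor(2k+1).$$
For $\delta=1/(2k)$ and all large $d$, this is at least $(2+\delta)d$.
\qed

\note The numbers $\theta_1$ and $\theta_2$ come from compactness, so the proof gives no explicit value of $\delta$. The assumption $r=2$ enters through Proposition \ref{anti}. For $r$ faces, the natural analog of Proposition \ref{fan}(1) prescribes approximately the sum of $r$ vectors. When $r\geq3$ one of these vectors does not determine the others, and we have no substitute for the involution.

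\section{Deleted joins and the characteristic of the field}

Our last theorem shows how far the construction could possibly go, and in which characteristics nothing of the kind can exist.

\begin{thm}\label{upper}
Let $F$ be a field.

(a) The inequality $\kappa_F(d)<2(d+1)$ holds for all $d$ if and only if $F$ has characteristic $2$.

(b) If $F$ has odd characteristic $p$, then $\lfloor(p+1)/3\rfloor\,\rho_F(d)<(p-1)(d+1)$.

(c) The inequality $\rho_F(d)<2(d+1)$ holds for all $d$ in the characteristics $2$, $3$ and $5$. It fails for large $d$ in characteristic $0$ and in all but finitely many positive characteristics.

(d) For all large $d$ we have $(2+\delta)d\leq\rho_\Q(d)<3(d+1)$.
\end{thm}

The upper bounds are obtained by standard methods. In (a) we adapt the case $r=2$ of Karasev's theorem, \cite{Ka}, to chain maps. In (b) we follow the scheme of \cite[Section 4]{FS}. Two ingredients are needed. The first is due to Kozlov.

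\begin{thm}\label{koz} (\cite{Ko})
For $p\geq3$, the complex $\Sigma_p$ of independent sets of the cycle with $p$ vertices is homotopy equivalent to a wedge of one or two spheres of dimension $\lfloor(p+1)/3\rfloor-1$.
\end{thm}

The second is a chain version of Dold's theorem, \cite{Do}.

\begin{lm}\label{dold}
Let $p$ be a prime, let $s\geq1$, and take chains with coefficients in $\zp$. Let $L$ and $S$ be cell complexes with cellular actions of $\zp$. Assume that $\tilde H_i(L)=0$ for $i<s$, that the action on $S$ is free, and that $S$ has no nonzero $s$-cycles. Then there is no equivariant augmentation preserving chain map $C_*(L)\to C_*(S)$.
\end{lm}

\pr Let $\omega$ generate the group, and let $W$ be the standard free resolution of the trivial module. It has one generator $w_i$ in each degree, and its differentials are alternately $\omega-1$ and $1+\omega+\dots+\omega^{p-1}$. By the assumptions, there are equivariant augmentation preserving maps $W_{\leq s}\to C_*(L)$ and $C_*(S)\to W$.

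A map as in the statement would give a composition $W_{\leq s}\to W$. This extends to a self-map of $W$, which induces the identity on $H_s(\zp;\zp)\neq0$. Let $y\in C_s(S)$ be the image of $w_s$. The cycle $\partial w_{s+1}$ goes to $0$ in $C_s(S)$, so $y$ is annihilated by one of the two elements above. As $C_s(S)$ is a free module, $y$ is a multiple of the other one. Hence $y$ vanishes in the coinvariants, and the induced map on $H_s(\zp;\zp)$ is zero, a contradiction.
\qed

\smallskip
\noindent{\bf Proof of Theorem \ref{upper}.} We may assume that $F$ is a prime field.

(a) Outside characteristic $2$ the inequality fails by Main Theorem \ref{main}(a). Let $\varphi$ be a $\Z_2$-almost embedding of $\Delta^{n-1}$ in a contractible complex $Y$ of dimension at most $d$. Then $\varphi*\varphi$ is an equivariant chain map from the deleted join of $\Delta^{n-1}$, which is an $(n-1)$-sphere, to the deleted join of $Y$. The latter is a free $\Z_2$-complex. It has no nonzero $(2d+1)$-cycles, since it lies in the contractible complex $Y*Y$ of dimension at most $2d+1$. Lemma \ref{dold} gives $n-1<2d+1$.

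(b) Let $\varphi$ be a $\zp$-almost embedding of $\Delta^{n-1}$ in $Y\subset\R^d$. After subdividing and enlarging $Y$, we may assume that it is a cube. Then $\varphi$ extends to an augmentation preserving chain map on a simplex $\Delta^n$ with one new vertex.

Let $L\subset(\Delta^n)^{*p}$ consist of the simplices $\sigma_1*\dots*\sigma_p$ in which cyclically consecutive faces are disjoint and the new vertex occurs at most once. Then $L$ is the join of $\Sigma_p^{*n}$ with a set of $p$ points. Put $m=\lfloor(p+1)/3\rfloor$. By Theorem \ref{koz}, $\tilde H_i(L)=0$ for $i<nm$.

In each simplex of $L$ there are two consecutive faces which avoid the new vertex. Hence the equivariant map $\varphi^{*p}$ takes $C_*(L)$ to the chains of the complex $D\subset Y^{*p}$ formed by the simplices $\tau_1*\dots*\tau_p$ with $\tau_1\cap\dots\cap\tau_p=\emptyset$. The map
$$t_1y_1+\dots+t_py_p\longmapsto(t_i,t_iy_i)_{i=1}^p$$
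sends $D$ to the complement of the diagonal in $(\R^{d+1})^p$. So $D$ maps equivariantly to a sphere $S$ of dimension $(p-1)(d+1)-1$ with a free action, and this map can be made cellular. Lemma \ref{dold} with $s=(p-1)(d+1)$ gives $nm<(p-1)(d+1)$.

(c) A complex in $\R^d$ can be enlarged to a cube, so $\rho_F(d)\leq\kappa_F(d)$, and characteristic $2$ is covered by (a). For $p=3$ and $p=5$ use (b). The rest is Main Theorem \ref{main}(b).

(d) The lower bound is again Main Theorem \ref{main}(b). For the upper bound, reduce a rational almost embedding of $\Delta^{n-1}$ modulo a large prime $p\equiv2\pmod3$. By (b) we get $n(p+1)<3(p-1)(d+1)$, so $n<3(d+1)$.
\qed

\end{document}
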